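\documentclass[twocolumn,aps,prb]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{braket}

\newcommand{\tr}{{\rm tr}}
\newcommand{\JM}{J_{\rm M}}
\newcommand{\JZ}{J_{\rm Z}}
\newcommand{\DB}{\mathcal{D}_{\rm B}}
\newcommand{\DM}{\mathcal{D}_{\rm M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Direction of heat flow between a measurement apparatus and a dissipative multilevel system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the direction and the range of the steady-state heat current from a continuous measurement apparatus into a finite quantum system coupled to baths at arbitrary temperatures. At weak coupling, monitoring a pure state can extract heat if and only if the unmonitored system has a population inversion. When $k$ states are monitored, the populations guarantee heating if and only if they are passive for $k$ fermions. At arbitrary measurement strength, we show that every steady state is a mixture of quantum Zeno steady states, which gives the optimal lower and upper bounds over all measurements. As an application, we find that measurement can cool a qutrit without population inversion.
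\end{abstract}

\maketitle

\section{introduction}

The backaction of a quantum measurement changes the energy of the measured system whenever the observable fails to commute with the Hamiltonian~\cite{Wiseman,Elouard2017}.
If the system is also attached to heat baths, continuous monitoring sustains a steady heat current between the apparatus and the system.
This current can drive engines and refrigerators without feedback~\cite{Yi2017,Buffoni2019,Ferreira2024,Elouard2025}, and it contributes to the heat load of a monitored device.

Yamamoto and Tokura computed this current for a qubit whose pure state is monitored~\cite{YT2024}.
They showed that it always flows into the qubit and found its maximum.
They later reversed the flow by adding feedback~\cite{YT2025}.
For more levels, Ref.~\cite{YT2024} treats an energy eigenstate or an equal superposition of two levels.
In the latter case, it expresses the current through the populations of the \emph{monitored} system and gives a three-level example in which an inversion makes the current negative.
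The direction of the flow in a general system was left as an open problem.
If the baths drive the system toward a Gibbs state, heating follows from Spohn's form of the second law~\cite{Spohn1978}.
With three or more levels and several temperatures, however, the unmonitored steady state is generally not a Gibbs state at any temperature, and that argument is not available.

In this paper, we solve the problem for finite systems described by a Lindblad equation.
At weak coupling, we find the exact condition on the \emph{unmonitored} populations that guarantees heating, and we extend the qubit formula and its bounds to any number of levels.
We then drop the weak-coupling assumption and obtain the exact range of the current over all measurements.
The absence of inversion turns out to guarantee heating when a single state is monitored weakly.
It no longer does so when two states are monitored, or when one is monitored strongly.
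We use units with $\hbar=k_{\rm B}=1$.

\section{model}

\subsection{Dissipative multilevel system}

The system Hamiltonian is $H=\sum_{i=0}^{d-1}E_i\ket{i}\bra{i}$, with $E_0<\dots<E_{d-1}$ and smallest level spacing $\Delta$.
With $\mathcal{D}[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$, the baths are described by
\begin{align}
\label{eq:DB}
\DB=\sum_{i\ne j}W_{ij}\,\mathcal{D}\big[\ket{i}\bra{j}\big],
\end{align}
where $W_{ij}$ is the rate of the transition $j\to i$, summed over all baths.
This is the usual Born-Markov dissipator when the transitions driven by each bath have distinct frequencies~\cite{Breuer}.
Setting $W_{jj}=-\sum_{i\ne j}W_{ij}$ makes $W$ a rate matrix.
We assume that it is irreducible, i.e., every level can be reached from every other.
The unmonitored populations $\pi_i>0$ are then the unique normalized solution of $W\pi=0$.
No detailed balance is assumed.

\subsection{Continuous quantum measurement}

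The apparatus monitors any finite set of Hermitian operators $O_m$, which need not commute.
After averaging over the outcomes, its effect is~\cite{Wiseman}
\begin{align}
\label{eq:DM}
\DM=\sum_m\gamma_m\mathcal{D}[O_m],\qquad \gamma_m>0.
\end{align}
We say that $k$ states are monitored if $O_m=\ket{n_m}\bra{n_m}$ for $m=1,\dots,k$.
The setting of Ref.~\cite{YT2024} is $d=2$ and $k=1$.

\subsection{Lindblad equation and heat current}

A steady state $\rho$ obeys
\begin{align}
\label{eq:lindblad}
-i[H,\rho]+\DB\rho+\DM\rho=0,
\end{align}
and the heat current from the apparatus into the system is
\begin{align}
\label{eq:JM}
\JM=\tr[H\DM\rho]=-\tr[H\DB\rho].
\end{align}
Following Ref.~\cite{YT2024}, we call $\JM>0$ heating and $\JM<0$ cooling.

\subsection{Weak-coupling limit}

Suppose that all rates are small compared with $\Delta$, with arbitrary ratios between them.
Formally, we multiply $\DB$ and $\DM$ by $\varepsilon$ and let $\varepsilon\to0$.
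The off-diagonal part of Eq.~\eqref{eq:lindblad} gives $\rho_{ij}=O(\varepsilon)$ for $i\ne j$.
The diagonal part then shows that the populations converge to the unique normalized solution $p$ of
\begin{align}
\label{eq:rate}
(W+S)p=0 .
\end{align}
Here, $S$ is the symmetric rate matrix with $S_{ij}=\sum_m\gamma_m|\bra{i}O_m\ket{j}|^2$ for $i\ne j$.
The limit of $\JM/\varepsilon$, again denoted by $\JM$, is
\begin{align}
\label{eq:JMweak}
\JM=\sum_iE_i(Sp)_i=-\sum_iE_i(Wp)_i .
\end{align}
For monitored states with weights $w_{mi}=|\braket{i|n_m}|^2$, we have
\begin{align}
\label{eq:Sp}
(Sp)_i=\sum_m\gamma_mw_{mi}(\bar p_m-p_i),\quad \bar p_m=\sum_jw_{mj}p_j .
\end{align}

\section{steady-state heat current}
\label{sec:weak}

We first work in the weak-coupling limit.

\subsection{Direction of the heat flow}
\label{sec:direction}

For a set $A$ of levels, let $E_A=\sum_{i\in A}E_i$ and $\pi_A=\prod_{i\in A}\pi_i$.
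We call $\pi$ \emph{$k$-fermion passive} if
\begin{align}
\label{eq:kpassive}
E_A>E_B\ \Longrightarrow\ \pi_A\le\pi_B
\end{align}
for all disjoint sets with $|A|=|B|\le k$.
For $k=1$, this is ordinary passivity, the absence of inversion.
For $k\le d/2$, it says that $k$ spinless fermions, occupying a set $A$ with probability proportional to $\pi_A$, are in a passive state.
It resembles the passivity of $k$ copies~\cite{Pusz1978,Lenard1978,Salvia2020}, except that no level may be used twice.

The direction of the heat flow is governed by the following three statements (see Appendix~\ref{app:direction} for the proofs).
\begin{enumerate}
\item[(i)] If $\pi$ is $k$-fermion passive, then $\JM\ge0$ for any $k$ monitored states and any bath rates that produce $\pi$.
If this condition holds with $k=\lfloor d/2\rfloor$, then $\JM\ge0$ for every measurement~\eqref{eq:DM}.
\item[(ii)] If $E_a>E_b$ and $\pi_a>\pi_b$, then monitoring $(\ket{a}+\ket{b})/\sqrt2$ gives $\JM<0$ at every strength, for any bath rates that produce $\pi$.
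\item[(iii)] If $\pi$ is passive but not $k$-fermion passive, then there are thermal baths that produce $\pi$, and at most $k$ monitored states, for which $\JM<0$.
\end{enumerate}
Thus, Eq.~\eqref{eq:kpassive} is the weakest condition on the populations that guarantees heating.
For one monitored state, (i) and (ii) give, for each fixed set of baths,
\begin{align}
\label{eq:single}
\JM\ge0\ \text{ for all }\ket{n}\iff\pi_0\ge\pi_1\ge\dots\ge\pi_{d-1}.
\end{align}
This extends the qubit result to arbitrary superpositions of any number of levels.

For $d\le3$, passivity rules out cooling by any weak measurement.
For $d=4$, it does not.
Take the energies $(0,2,3,4)\Delta$.
Couple a hot bath to $0\leftrightarrow2$ and, much more weakly, to $0\leftrightarrow1$, and couple a cold bath to $1\leftrightarrow3$.
Then
\begin{align}
\pi\propto(1,\,h^2,\,h^3,\,h^2c^2),
\end{align}
with $h=e^{-\Delta/T_{\rm h}}$ and $c=e^{-\Delta/T_{\rm c}}<h$, so there is no inversion.
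However, $A=\{1,2\}$ and $B=\{0,3\}$ violate Eq.~\eqref{eq:kpassive} when $T_{\rm h}>3T_{\rm c}/2$.
By the construction in Appendix~\ref{app:direction}, monitoring both $(\ket{0}+\ket{1})/\sqrt2$ and $(\ket{2}+\ket{3})/\sqrt2$ then cools the system.
Neither measurement can do so alone.

Every further monitored state gives a strictly stronger condition, provided that there are enough levels.
To see this, let $d=2k+2$ and choose energies that are generic apart from one relation $E_A=E_B$ with $|A|=|B|=k+1$.
Start from a Gibbs state and slightly increase both $E_a$ and $\pi_a$ for one $a\in A$.
The resulting state is $k$-fermion passive but not $(k+1)$-fermion passive.

\subsection{Lower and upper bounds}
\label{sec:bounds}

We now fix the bath rates.
For a partition $\cP$ of the levels into blocks, there is a unique probability vector $p^\cP$ that is constant on each block $C$ and satisfies $\sum_{i\in C}(Wp^\cP)_i=0$.
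It describes levels that are mixed infinitely fast within each block, and it carries the current
\begin{align}
J_\cP=-\sum_iE_i(Wp^\cP)_i .
\end{align}
For any $k$ monitored states, we obtain (see Appendix~\ref{app:tree})
\begin{align}
\label{eq:bounds}
J_k^{\rm min}\equiv\min_\cP J_\cP\le\JM\le\max_\cP J_\cP\equiv J_k^{\rm max},
\end{align}
where $\cP$ runs over the partitions with at most $k$ blocks of size greater than one.
For a general measurement, $\cP$ runs over all partitions.
Both bounds are optimal.
Hence, for given baths, finitely many inequalities $J_\cP\ge0$ decide whether the apparatus always heats.

For a single state with weights $w_i$ and strength $\gamma$, the current has the closed form
\begin{align}
\label{eq:closed}
\JM=\frac{\sum_{|C|\ge2}\gamma^{|C|-1}w_Cz_CJ_C}{1+\sum_{|C|\ge2}\gamma^{|C|-1}w_Cz_C}.
\end{align}
Here, $w_C=\prod_{i\in C}w_i$, and $J_C$ belongs to the partition whose only nontrivial block is $C$.
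The coefficients $z_C>0$, defined in Appendix~\ref{app:tree}, depend only on $W$.
Since $w_C\le|C|^{-|C|}$ and $J_1^{\rm min}\le0\le J_1^{\rm max}$, it follows that
\begin{align}
\label{eq:gammabounds}
\frac{X}{1+X}J_1^{\rm min}\le\JM\le\frac{X}{1+X}J_1^{\rm max},
\end{align}
where $X=\sum_{|C|\ge2}\gamma^{|C|-1}|C|^{-|C|}z_C$.

For a qubit, let $\Gamma_\pm=W_{01}\pm W_{10}$, with $\Gamma_->0$.
Then $z_C=2/\Gamma_+$ and $J_C=\Delta\Gamma_-/2$, so Eq.~\eqref{eq:gammabounds} becomes $0\le\JM\le\Delta\gamma\Gamma_-/(4\Gamma_++2\gamma)$.
These are the bounds of Ref.~\cite{YT2024}.

\section{arbitrary measurement strength}

In this section, we use the full equation~\eqref{eq:lindblad}, including the coherences.

\subsection{Stability of the inversion criterion}
\label{sec:finite}

The cooling in (ii) and (iii) is exact at any strength, because the steady states used there are diagonal.
The heating in Eq.~\eqref{eq:single} also survives at finite strength.
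Suppose that $r=\max_i\pi_{i+1}/\pi_i<1$ and
\begin{align}
\label{eq:finite}
\gamma\le\tfrac13(1-r)\,\pi_{d-1}\,\Delta .
\end{align}
Then $\JM\ge0$ holds exactly for every monitored state $\ket{n}$, with no restriction on the size of the bath rates (see Appendix~\ref{app:finite}).

\subsection{Exact range of the heat current}
\label{sec:zeno}

The next result needs fewer assumptions.
The Hamiltonian may be degenerate, and $\DB=\sum_\mu\mathcal{D}[L_\mu]$ may be any dissipator whose jump operators have no common invariant subspace other than zero and the whole space.
This includes Eq.~\eqref{eq:DB}.

For an orthonormal basis $u=\{\ket{u_a}\}$, the baths induce the rates
\begin{align}
\label{eq:Wu}
W^u_{ab}=\sum_\mu|\bra{u_a}L_\mu\ket{u_b}|^2\qquad(a\ne b).
\end{align}
Let $p^u$ be their stationary distribution, and define
\begin{align}
\rho_u=\sum_ap^u_a\ket{u_a}\bra{u_a},\quad \JZ(u)=-\tr[H\DB\rho_u].
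\end{align}
The state $\rho_u$ is reached in the quantum Zeno limit~\cite{Facchi2002}, in which one nondegenerate observable with eigenbasis $u$ is monitored with $\gamma\to\infty$.
The rates~\eqref{eq:Wu} are familiar from the stabilization of open systems by Hamiltonian control~\cite{Linowski2023,Malvetti2023}.

We find that \emph{every steady state under any measurement~\eqref{eq:DM} is a convex combination of the states $\rho_u$} (see Appendix~\ref{app:zeno}).
Therefore,
\begin{align}
\label{eq:range}
\min_u\JZ(u)\le\JM\le\max_u\JZ(u).
\end{align}
Moreover, every value in this interval is approached by monitoring a single observable.
In particular,
\begin{align}
\label{eq:criterion}
\JM\ge0\ \text{ for all }\DM\iff\JZ(u)\ge0\ \text{ for all }u .
\end{align}
The unbounded set of observables and strengths is thus replaced by one rational function on the unitary group.
Since the statement concerns the state itself, it gives optimal bounds on the heat current from each individual bath as well.

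For a qubit with a basis at polar angle $\theta$, we have $\JZ=(\Delta\Gamma_-/2)\sin^2\theta/(1+\cos^2\theta)$.
Thus, $0\le\JM\le\Delta\Gamma_-/2$ for any number of noncommuting measurements.

\subsection{Cooling a qutrit without inversion}
\label{sec:qutrit}

Consider a three-level ladder with $E_1-E_0=\omega_1$ and $E_2-E_1=\omega_2<\omega_1$.
A hot bath drives $0\leftrightarrow1$, and a cold bath drives $1\leftrightarrow2$.
For any finite positive temperatures, $\pi_0>\pi_1>\pi_2$, so no weak measurement cools this system.

First take $T_{\rm h}=\infty$ and $T_{\rm c}=0$, so that $W_{01}=W_{10}=\Gamma_{\rm h}$, $W_{12}=\Gamma_{\rm c}$, and $W_{21}=0$.
For $0<\xi<1$, choose the basis
\begin{align}
\label{eq:basis}
\ket{u_{1,2}}&=\left[\ket{0}\pm\left(\sqrt{1-\xi}\ket{1}-\sqrt{\xi}\ket{2}\right)\right]/\sqrt2,\nonumber\\
\ket{u_3}&=\sqrt{\xi}\ket{1}+\sqrt{1-\xi}\ket{2}.
\end{align}
Appendix~\ref{app:qutrit} gives
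\begin{align}
\label{eq:qutrit}
\JZ(u)=\frac{\Gamma_{\rm c}}{3}\left[\omega_2-(1-2\xi)\omega_1\right]+O(\Gamma_{\rm c}^2).
\end{align}
This is negative if we take $\xi$ small and then $\Gamma_{\rm c}$ small.
By continuity, $\JM<0$ persists at large finite $T_{\rm h}$, small positive $T_{\rm c}$, and large finite $\gamma$.
For $\omega_2>\omega_1$, the same holds with the baths exchanged.
Hence, \emph{every qutrit with unequal level spacings can be cooled by measurement without population inversion}.

The mechanism is coherent.
A transition $0\to1$ caused by the hot bath can end in $\ket{u_3}$, which is close to $\ket{2}$.
The system then decays to $\ket{1}$, and the measurement returns it to $\ket{0}$.
The apparatus absorbs $\omega_1-\omega_2$ in this cycle, which uses level 1 twice.
The effect is related to lasing without inversion~\cite{Imamoglu1991,Harris2016}, but here the net energy supplied by the only nonthermal source is negative.

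Even one monitored state can suffice.
For the energies $(0,5,7)\omega$ and $\ket{n}=(2\ket{0}+2\ket{1}+\ket{2})/3$, Appendix~\ref{app:qutrit} shows that $\JM<0$ for suitable baths without inversion and for large $\gamma$.
Thus, unlike the qubit result, Eq.~\eqref{eq:single} does require a restriction on $\gamma$ such as Eq.~\eqref{eq:finite}.

\section{experimental feasibility}

The criterion~\eqref{eq:kpassive} can be tested from level populations before the measurement is switched on.
The current $\JM$ can then be inferred from the heat delivered to the baths.
Both heat transport through a superconducting qubit~\cite{Ronzani2018} and the simultaneous monitoring of noncommuting observables~\cite{Hacohen2016} have been demonstrated.

For real baths, the additive form of Eq.~\eqref{eq:lindblad} requires $\gamma$ to be small compared with the inverse bath correlation time, which may exclude $\gamma\gg\Delta$.
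This difficulty is avoided by monitoring the rotating observable $e^{-iHt}Oe^{iHt}$.
Since Eq.~\eqref{eq:DB} commutes with the free evolution, the interaction picture gives Eq.~\eqref{eq:lindblad} without the commutator, while $W^u$ and $\JZ(u)$ are unchanged.
The Zeno current, including Eq.~\eqref{eq:qutrit}, is then approached once $\gamma$ greatly exceeds the bath rates.

\section{summary}

We determined when a continuous measurement heats or cools a dissipative multilevel system.
At weak coupling, fermionic passivity of the unmonitored populations is the exact condition that guarantees heating, and partitions of the levels give the optimal bounds for fixed baths.
At arbitrary strength, the range of the current is that of the Zeno currents, and coherence permits cooling without inversion already for three levels.

These results concern the Lindblad model.
We have not addressed strong coupling to the baths.
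At arbitrary measurement strength, our necessary and sufficient condition~\eqref{eq:criterion} involves the bath rates, and the analog of Eq.~\eqref{eq:kpassive} in terms of populations alone remains to be found.

\appendix

\section{Direction of the heat flow}
\label{app:direction}

The proof uses a decomposition into cycles, in the spirit of Schnakenberg's network theory~\cite{Schnakenberg1976}.
Closed loops of population transfer also underlie the activation of passive states by catalysts~\cite{Sparaciari2017,Henao2021}.
We write $e_i$ for the unit vectors.

\subsection{Downhill flows}

Let $K$ be a rate matrix with $K\mu=0$ and all $\mu_i>0$.
For a vector $p$, set $x_i=p_i/\mu_i$.
We claim that
\begin{align}
\label{eq:flow}
Kp=\sum_{i,j:\,x_j>x_i}f_{ij}(e_i-e_j),\qquad f_{ij}\ge0 .
\end{align}
Indeed, $x$ is a constant plus a positive combination of the indicator functions of its upper level sets $U=\{i:x_i>t\}$.
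The constant does not contribute to $Kp$.
It is therefore enough to consider $K\mu^U$, where $\mu^U$ equals $\mu$ on $U$ and vanishes elsewhere.
This vector is nonnegative outside $U$.
It equals $-K(\mu-\mu^U)$, so it is nonpositive on $U$.
Its components sum to zero, so it is a nonnegative combination of vectors $e_i-e_j$ with $j\in U$ and $i\notin U$.
This proves the claim.
We regard $f_{ij}$ as a flow along an arc $j\to i$.

\subsection{Proof of (i)}

Let $p>0$ solve Eq.~\eqref{eq:rate}.
Applying Eq.~\eqref{eq:flow} with $(K,\mu)=(W,\pi)$ represents $Wp$ by bath steps, along which $p_i/\pi_i$ strictly decreases.
For a general measurement, we apply it to $S$ with uniform $\mu$.
This represents $Sp$ by measurement steps, along which $p_i$ strictly decreases.

For $k$ monitored states, we use a finer representation of $Sp$.
Add one auxiliary vertex $h_m$ for each state.
Send the flow $\gamma_mw_{mj}(p_j-\bar p_m)$ from $j$ to $h_m$ if it is positive, and the flow $\gamma_mw_{mi}(\bar p_m-p_i)$ from $h_m$ to $i$ if it is positive.
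By Eq.~\eqref{eq:Sp}, this flow represents $Sp$ and is conserved at $h_m$.
A passage $j\to h_m\to i$ has $p_j>p_i$ and counts as one measurement step.

Since $(W+S)p=0$, the total flow is conserved at every vertex.
It is therefore a sum of positive flows around simple directed cycles, obtained by repeatedly finding a cycle and subtracting its smallest flow.
By strict monotonicity, each cycle contains steps of both kinds.
Merging consecutive steps of the same kind gives
\begin{align}
a_1\to b_1\to a_2\to\dots\to b_s\to a_{s+1}=a_1,
\end{align}
with $2s$ distinct levels and
\begin{align}
\label{eq:steps}
p_{a_l}>p_{b_l},\qquad \frac{p_{b_l}}{\pi_{b_l}}>\frac{p_{a_{l+1}}}{\pi_{a_{l+1}}} .
\end{align}
Clearly, $s\le d/2$.
For $k$ monitored states, we also have $s\le k$, because a simple cycle visits each $h_m$ at most once.

Let $A=\{a_l\}$ and $B=\{b_l\}$.
Multiplying all the inequalities~\eqref{eq:steps} cancels $p$ and leaves
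\begin{align}
\label{eq:affinity}
\pi_A>\pi_B .
\end{align}
Equation~\eqref{eq:kpassive} then implies $E_B\ge E_A$.
By Eq.~\eqref{eq:JMweak}, the cycle contributes its flow times $E_B-E_A$ to $\JM$.
Hence, $\JM\ge0$.

\subsection{Proofs of (ii) and (iii)}

Monitoring $(\ket{a}+\ket{b})/\sqrt2$ maps diagonal density matrices to diagonal matrices, with $S_{ab}=S_{ba}=\gamma/4$.
The solutions of Eq.~\eqref{eq:rate} below are therefore exact solutions of Eq.~\eqref{eq:lindblad}.

In (ii), $Sp=(\gamma/4)(p_a-p_b)(e_b-e_a)$.
If $p_a=p_b$, then $Wp=0$ and $p=\pi$, contrary to $\pi_a>\pi_b$.
If $p_a<p_b$, the measurement step $b\to a$ lies on a cycle with $s=1$, and Eq.~\eqref{eq:affinity} gives $\pi_b>\pi_a$, again a contradiction.
Thus, $p_a>p_b$ and $\JM=(\gamma/4)(p_a-p_b)(E_b-E_a)<0$.

In (iii), take disjoint sets $A=\{a_l\}$ and $B=\{b_l\}$ of size $s\le k$ with $E_A>E_B$ and $\pi_A>\pi_B$.
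We use the rates $W_{ij}=g_{ij}\pi_i$ with $g_{ij}=g_{ji}\ge0$, for which $W\pi=0$.
Each link is thermal, with inverse temperature $\ln(\pi_i/\pi_j)/(E_j-E_i)$, which is nonnegative by passivity.
Choose $g_{ij}>0$ on the links $\{b_l,a_{l+1}\}$ and on the links joining each level outside $A\cup B$ to $a_1$.
Set the other $g_{ij}$ to zero for now, and monitor the $s$ states $(\ket{a_l}+\ket{b_l})/\sqrt2$.

The network of $W+S$ is a ring with leaves attached to $a_1$, so it is irreducible.
The leaves carry no current, and every link of the ring carries the same current $I$ in the direction $a_l\to b_l\to a_{l+1}$.
This current has the sign of both $p_{a_l}-p_{b_l}$ and $p_{b_l}/\pi_{b_l}-p_{a_{l+1}}/\pi_{a_{l+1}}$.
If $I\le0$, multiplying the resulting inequalities gives $\pi_A\le\pi_B$.
Therefore, $I>0$ and $\JM=I(E_B-E_A)<0$.
Finally, we add weak thermal couplings on enough of the links $\{a_l,b_l\}$ to make $W$ itself irreducible.
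Its unique steady state is $\pi$, and $\JM$ stays negative by continuity.

\section{Spanning-tree expansion}
\label{app:tree}

We use the Markov chain tree theorem~\cite{Schnakenberg1976,Anantharam1989}.
For irreducible rates, the stationary probability of a vertex $i$ is proportional to $t_i$, the sum over all spanning trees directed toward $i$ of the product of their rates.
Related deletion and contraction arguments give linear relations among network currents~\cite{Harunari2024,DalCengio2025}.

For a partition $\cP$, contract each block to a vertex, with rates $W^\cP_{CC'}=\sum_{i\in C,j\in C'}W_{ij}$.
These rates are irreducible.
Let $\tau^\cP_C$ be their tree sum with root $C$, equal to one if there is only one block.
The equations defining $p^\cP$ are the stationarity conditions of $W^\cP$, so
\begin{align}
p^\cP_i=\frac{\tau^\cP_C}{Z_\cP}\quad(i\in C),\qquad Z_\cP=\sum_C|C|\,\tau^\cP_C .
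\end{align}

Now apply the tree theorem to $W+S$, treating bath edges and measurement edges as distinct.
Group the trees by the set $F$ of undirected measurement edges that they contain.
This set is a forest, and its components define a partition $\cP(F)$.
Completing $F$ to a tree directed toward $i$ amounts to choosing a tree of bath edges on the contracted graph, directed toward the block of $i$.
This choice fixes the orientation of $F$.
Since $S$ is symmetric, the product $S_F$ of the rates in $F$ does not depend on that orientation.
Hence,
\begin{align}
\label{eq:forest}
t_i=\sum_FS_F\,Z_{\cP(F)}\,p_i^{\cP(F)} .
\end{align}
Thus, \emph{for any irreducible $W$ and symmetric $S$, the stationary distribution of $W+S$ is a convex combination of the $p^\cP$}.
Since Eq.~\eqref{eq:JMweak} is linear in $p$, this proves Eq.~\eqref{eq:bounds} for a general measurement.

For $k$ monitored states, replace $S$ by edges between $i$ and $h_m$ with rate $\gamma_mw_{mi}$ in both directions.
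By Eq.~\eqref{eq:Sp}, the stationary vector of this enlarged network is proportional to $(p,\bar p_1,\dots,\bar p_k)$.
The same grouping of trees applies.
Each $h_m$ must be touched by $F$, since it has no bath edges, and $\cP(F)$ now denotes the partition induced on the levels.
Every component containing two or more levels contains some $h_m$.
Equation~\eqref{eq:forest} therefore holds with at most $k$ nontrivial blocks in each partition, which proves Eq.~\eqref{eq:bounds}.

To approach any given $J_\cP$, monitor the uniform superposition on each nontrivial block and let the strengths tend to infinity.
Then $p$ becomes constant on the blocks, while $\sum_{i\in C}(Wp)_i=0$ holds throughout.
Hence, $p\to p^\cP$.

For $k=1$, the forest joins $h_1$ to a nonempty set $C$, and $S_F=\gamma^{|C|}w_C$.
Let $Z_C$ be the corresponding $Z_\cP$, let $Z_0$ be its value for the partition into single levels, and define $z_C=Z_C/Z_0$.
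The terms with $|C|=1$ have total weight $\gamma Z_0$ and carry no current.
Dividing by $\gamma Z_0$ gives Eq.~\eqref{eq:closed}.

\section{One monitored state at finite strength}
\label{app:finite}

Let $\rho$ solve Eq.~\eqref{eq:lindblad}.
Write $p_i=\rho_{ii}$, $n_i=\braket{i|n}$, $w_i=|n_i|^2$, and $\bar p=\bra{n}\rho\ket{n}$.
For $n_i\ne0$, define $y_i=\bra{i}\rho\ket{n}/n_i-\bar p$.
On the support of $\ket{n}$,
\begin{align}
(\DM\rho)_{ij}=-\frac{\gamma}{2}n_in_j^*(y_i+y_j^*).
\end{align}
The diagonal part of Eq.~\eqref{eq:lindblad} is thus
\begin{align}
\label{eq:Y}
Y_i\equiv(Wp)_i=\gamma w_i\,{\rm Re}\,y_i,
\end{align}
with $Y_i=0$ outside the support.
The off-diagonal part is $\lambda_{ij}\rho_{ij}=(\DM\rho)_{ij}$, where $\lambda_{ij}=i(E_i-E_j)-(W_{ii}+W_{jj})/2$ satisfies $|\lambda_{ij}|\ge\Delta$.
Substituting this into the definition of $y_i$ gives
\begin{align}
y_i=p_i-\bar p-\frac{\gamma}{2}\sum_{j\ne i}w_j\frac{y_i+y_j^*}{\lambda_{ij}} .
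\end{align}
It follows that $\max|y_i|\le1+(\gamma/\Delta)\max|y_i|$, and hence
\begin{align}
|y_i-(p_i-\bar p)|\le\eta\equiv\frac{\gamma}{\Delta-\gamma}.
\end{align}
By Eq.~\eqref{eq:Y}, $Y_i<0$ implies $p_i<\bar p+\eta$, and $Y_j>0$ implies $p_j>\bar p-\eta$.
The assumption~\eqref{eq:finite} ensures that $2\eta\le(1-r)\pi_{d-1}$.

If $p=\pi$, then $\JM=0$.
Otherwise, let $x_i=p_i/\pi_i$, so that $Y_i=\sum_{j\ne i}W_{ij}\pi_j(x_j-x_i)$.
By irreducibility, some level that maximizes $x$ has $Y_i<0$.
It also has $x_i\ge1$, so $\bar p+\eta>p_i\ge\pi_{d-1}$.

The flow~\eqref{eq:flow} representing $Y$ has no cycles.
It therefore splits into paths, each running from a level $i$ with $Y_i<0$ to a level $j$ with $Y_j>0$ and $x_j<x_i$.
For each such path,
\begin{align}
\frac{\pi_j}{\pi_i}>\frac{p_j}{p_i}>\frac{\bar p-\eta}{\bar p+\eta}>1-\frac{2\eta}{\pi_{d-1}}\ge r .
\end{align}
Since $j>i$ would give $\pi_j/\pi_i\le r$, we conclude that $E_j<E_i$.
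Every path thus contributes positively to $\JM=-\sum_iE_iY_i$.

\section{Reduction to Zeno steady states}
\label{app:zeno}

For any basis $u$, the matrix $W^u$ is irreducible.
Otherwise, a proper subset of the basis would have no outgoing rate and would span an invariant subspace of all $L_\mu$.
If $\rho=\sum_ap_a\ket{u_a}\bra{u_a}$, then
\begin{align}
\label{eq:diag}
\bra{u_a}\DB\rho\ket{u_a}=(W^up)_a .
\end{align}
Thus, $\rho_u$ is the unique state diagonal in $u$ for which the diagonal of $\DB\rho$ vanishes.

Let $\rho$ be any steady state, and choose $u$ to be an eigenbasis of $\rho$.
The commutator in Eq.~\eqref{eq:lindblad} has zero diagonal in this basis, so
\begin{align}
(W^u+S^u)p=0,\quad S^u_{ab}=\sum_m\gamma_m|\bra{u_a}O_m\ket{u_b}|^2
\end{align}
for $a\ne b$.
This equation is exact, and $S^u$ is symmetric because each $O_m$ is Hermitian.
By Eq.~\eqref{eq:forest}, applied to $W^u$, the state $\rho$ is a convex combination of the states $\rho^\cP=\sum_ap^\cP_a\ket{u_a}\bra{u_a}$.

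It remains to show that each $\rho^\cP$ is a Zeno state.
Let $\Pi_C$ project onto the span of the basis vectors in a block $C$.
By Eq.~\eqref{eq:diag} and the definition of $p^\cP$, the Hermitian operator $\Pi_C(\DB\rho^\cP)\Pi_C$ is traceless.
Take the discrete Fourier transform of its eigenbasis within the block.
In the new basis, each diagonal element is the mean eigenvalue, which is zero.
Doing this in every block produces a basis $v$ in which $\DB\rho^\cP$ has zero diagonal.
Since $\rho^\cP$ is proportional to the identity within each block, it is still diagonal in $v$.
Hence, $\rho^\cP=\rho_v$, and Eq.~\eqref{eq:range} follows from Eq.~\eqref{eq:JM}.

Conversely, monitor $O=\sum_aa\ket{u_a}\bra{u_a}$.
In the basis $u$, $(\DM\rho)_{ab}=-\gamma(a-b)^2\rho_{ab}/2$.
The other terms of Eq.~\eqref{eq:lindblad} are bounded, so the off-diagonal elements of $\rho$ are $O(1/\gamma)$.
The diagonal elements then satisfy $W^up=O(1/\gamma)$.
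Therefore, $\rho\to\rho_u$ and $\JM\to\JZ(u)$.
Finally, $\JZ$ is continuous on the compact and connected unitary group, so its values fill the interval~\eqref{eq:range}.

\section{Three-level ladder}
\label{app:qutrit}

\subsection{Zeno current}

We use the rates of Sec.~\ref{sec:qutrit}.
Let $\alpha_a=|\braket{0|u_a}|^2$, $\beta_a=|\braket{1|u_a}|^2$, and
\begin{align}
\sigma_a=\alpha_a+\beta_a,\qquad c_a=(\beta_a-\alpha_a)/\sigma_a,
\end{align}
so that $\sum_a\sigma_ac_a=0$.
In both bases used below, all $\sigma_a$ are positive and $W^u$ is irreducible already at $\Gamma_{\rm c}=0$.
Hence, $p^u$ depends smoothly on the rates.
With $\rho_{ii}=\bra{i}\rho_u\ket{i}$, the condition $W^up^u=0$ reads
\begin{align}
&\Gamma_{\rm h}\left(\alpha_a\rho_{11}+\beta_a\rho_{00}-\sigma_ap^u_a\right)\nonumber\\
&\qquad+\Gamma_{\rm c}\left[\beta_a\rho_{22}-(1-\sigma_a)p^u_a\right]=0 .
\end{align}
Write $p^u_a=1/3+\Gamma_{\rm c}\delta_a/(3\Gamma_{\rm h})+O(\Gamma_{\rm c}^2)$, and define $D=\sum_a\sigma_ac_a\delta_a$ and $M=\sum_a\sigma_a\delta_a/2$.
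The first-order equation is
\begin{align}
\sigma_a\delta_a=\sigma_a\left(M-\frac{c_aD}{2}+\frac{3+c_a}{2}\right)-1 .
\end{align}
Multiplying by $c_a$ and summing over $a$, we find
\begin{align}
D=\frac{V-\sum_ac_a}{1+V},\qquad V=\frac12\sum_a\sigma_ac_a^2 .
\end{align}
The current is
\begin{align}
\label{eq:JZD}
\JZ(u)&=\omega_1\Gamma_{\rm h}(\rho_{11}-\rho_{00})+\omega_2\Gamma_{\rm c}\rho_{22}\nonumber\\
&=\frac{\Gamma_{\rm c}}{3}(\omega_1D+\omega_2)+O(\Gamma_{\rm c}^2).
\end{align}

For the basis~\eqref{eq:basis}, $\sigma_{1,2}=1-\xi/2$, $c_{1,2}=-\xi/(2-\xi)$, $\sigma_3=\xi$, and $c_3=1$.
Thus, $V=\xi/(2-\xi)$ and $D=2\xi-1$, which proves Eq.~\eqref{eq:qutrit}.

For $\omega_2>\omega_1$, let the hot bath drive $1\leftrightarrow2$ and the cold bath drive $1\to0$, and exchange $\ket{0}$ and $\ket{2}$ in the basis.
The first-order source term changes sign, so $\Gamma_{\rm h}(\rho_{22}-\rho_{11})=\Gamma_{\rm c}D/3+O(\Gamma_{\rm c}^2)$.
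Equation~\eqref{eq:JZD} then holds with $\omega_1$ and $\omega_2$ exchanged.

\subsection{One monitored state}

For $H={\rm diag}(0,5,7)\omega$, take
\begin{gather}
u_1=\frac{(2,2,1)}{3},\qquad u_2=\frac{(-1,-4,10)}{\sqrt{117}},\nonumber\\
u_3=\frac{(8,-7,-2)}{\sqrt{117}} .
\end{gather}
Then $\sigma=(104,17,113)/117$ and $c=(0,15/17,-15/113)$.
This gives $\sum_ac_a=1440/1921$, $V=125/1921$, and $D=-1315/2046$, so
\begin{align}
\JZ(u)=-\frac{2483}{6138}\,\omega\Gamma_{\rm c}+O(\Gamma_{\rm c}^2).
\end{align}
By continuity, we can fix baths at finite positive temperatures for which $\JZ(u)<0$.

Now monitor only $P=\ket{u_1}\bra{u_1}$, and let $Q=1-P$.
Replace $\DB$ by $\varepsilon\DB$, which leaves $\pi$ unchanged, and set $\gamma=\omega/\varepsilon^2$.
Since $\mathcal{D}[P]\rho=-(P\rho Q+Q\rho P)/2$, Eq.~\eqref{eq:lindblad} gives $P\rho Q=O(\varepsilon^2)$.
Writing $R'=PRP+QRQ$ for any operator $R$, its block-diagonal part becomes
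\begin{align}
\label{eq:block}
-i[H',\rho']+\varepsilon(\DB\rho')'=O(\varepsilon^2).
\end{align}
We have $\bra{u_2}H\ket{u_3}=0$, $\bra{u_2}H\ket{u_2}=20\omega/3$, and $\bra{u_3}H\ket{u_3}=7\omega/3$.
The $(2,3)$ element of Eq.~\eqref{eq:block} therefore gives $\bra{u_2}\rho\ket{u_3}=O(\varepsilon)$, and its diagonal gives $W^up=O(\varepsilon)$.
Hence, $\rho\to\rho_u$ and $\JM/\varepsilon\to\JZ(u)<0$ as $\varepsilon\to0$.

\end{document}
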